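# A short proof that reset thresholds are hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlinkov proved that, unless P = NP, the length of a shortest synchronizing word cannot be approximated in polynomial time within any constant factor. We prove this by one direct reduction from SAT to two-letter automata, using only the NP-completeness of SAT. In a separate section, the same device gives an elementary proof of the Gawrychowski–Straszak bound $N^{1-\varepsilon}$, without the PCP theorem, and extends that bound to binary weakly acyclic automata.

## 1. Introduction

All automata are finite, deterministic and complete. We write $q\cdot w$ for the state reached from $q$ by reading $w$. A *reset word* sends all states to the same state. An automaton $A$ that has one is *synchronizing*, and $\operatorname{rt}(A)$ denotes the length of its shortest reset word. A *sink* is a state fixed by every letter. If $A$ has a sink $z$, then a word is a reset word exactly when it sends every state to $z$.

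An algorithm *approximates* $\operatorname{rt}$ *within a factor* $\rho$ if, given a synchronizing automaton $A$, it outputs a number between $\operatorname{rt}(A)$ and $\rho\operatorname{rt}(A)$.

**Theorem 1** (Berlinkov [1]). *Fix a constant $\rho\ge1$ and an alphabet with at least two letters. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $\operatorname{rt}$ within the factor $\rho$ for automata over this alphabet.*

This covers both the main theorem of [1], for three letters, and its corollary for two letters.

### Previous results

We know of three routes to Theorem 1. Throughout, $N$ is the number of states.

1. **From SAT.** Berlinkov [1] extends Eppstein's NP-hardness construction [4] with a restart letter, delay paths and a clock path, obtaining a gap of $2-\varepsilon$. He amplifies the gap by an inductive product construction, and then encodes three letters by two.

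2. **From Set Cover.** Gerbush and Heeringa [6] obtain a logarithmic gap over unbounded alphabets, and Berlinkov [2] transfers it to two letters. This route takes its gap from the inapproximability of Set Cover.

3. **From PCPs.** Gawrychowski and Straszak [5] prove the strongest known bound, $N^{1-\varepsilon}$ for every $\varepsilon>0$, using results of Håstad and Zuckerman. Already for arbitrary constant factors, their argument uses the PCP theorem, a lemma eliminating a restart letter, and an alphabet reduction.

An automaton is *weakly acyclic* if its only simple cycles are loops. For binary weakly acyclic automata, the best previous bound we know is $c\log N$ for some $c>0$, due to Ryzhikov and Szykuła [10].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no earlier inapproximability result, no inductive construction and no alphabet reduction.

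The difficulty in such a reduction is that the automaton may start in the middle of a gadget, so all runs must be aligned before an assignment is read. A restart letter aligns them, but the lower bound must then account for every possible use of that letter. We instead put in front of each clause gadget a state that *waits for the letter 1*. A block of zeros aligns all runs, and there is no restart to analyse.

The clause gadget is Eppstein's [4]. Storing several clauses in a state is an unrolled form of Berlinkov's product, and loops also occur in his alphabet reduction [1]. Our observation is that a waiting state replaces the restart letter, the delay paths, the clock and the alphabet reduction all at once.

Section 3, which is not needed for Theorem 1, uses waiting states to prove a stronger statement.

**Theorem 2.** *Fix $0<\varepsilon<1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $\operatorname{rt}$ within the factor $N^{1-\varepsilon}$ for $N$-state binary weakly acyclic automata.*

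To our knowledge, both the restriction to weakly acyclic automata and a proof of this bound without PCPs are new.

## 2. Proof of Theorem 1

It suffices to treat the alphabet $\{0,1\}$, since adding letters that act like $0$ does not change $\operatorname{rt}$.

Fix an integer $r\ge2\rho$. Let $\psi$ be a CNF formula with variables $x_1,\dots,x_n$ and $m$ clauses, where $m,n\ge1$. We identify truth assignments with words in $\{0,1\}^n$.

**The automaton $A$.** The states are the pairs $(L,j)$, where $L$ is a nonempty list of at most $r$ clauses of $\psi$ (repetitions allowed) and $0\le j\le n$, together with a sink $z=(\text{empty list},0)$. Write $CL$ for the list with first clause $C$ and possibly empty remainder $L$.

A state with $j=0$ waits for a 1:

$$
(CL,0)\cdot0=(CL,0),\qquad (CL,0)\cdot1=(CL,1).
$$

A state with $j\ge1$ reads the next letter $a$ as the value of $x_j$:

$$
(CL,j)\cdot a=
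\begin{cases}
z&\text{if setting $x_j=a$ makes a literal of $C$ true},\\
(CL,j+1)&\text{otherwise, if $j<n$},\\
(L,0)&\text{otherwise, if $j=n$}.
\end{cases}
$$

There are at most $rm^r(n+1)+1$ states, so $A$ can be built in polynomial time. At every state other than $z$, the letter 1 leads to $z$, increases $j$, or shortens the list. Hence $1^{r(n+1)}$ is a reset word, and $A$ is synchronizing.

**If $\psi$ is satisfiable, then $\operatorname{rt}(A)\le2n+1$.** Let $v$ be a satisfying assignment. The word $0^n$ sends every state to $z$ or to a waiting state $(CL,0)$. Since $v$ satisfies $C$, the word $1v$ sends $(CL,0)$ to $z$. Thus $0^n1v$ is a reset word.

**If $\psi$ is unsatisfiable, then $\operatorname{rt}(A)\ge r(n+1)$.** Let $w$ be a reset word. The infinite word $w111\cdots$ has a prefix of the form

$$
u=(0^{e_1}1v_1)(0^{e_2}1v_2)\cdots(0^{e_r}1v_r),
\qquad e_i\ge0,\quad v_i\in\{0,1\}^n .
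$$

For each $i$, choose a clause $C_i$ that $v_i$ falsifies, and read $u$ from the state $(C_1\cdots C_r,0)$. The $i$-th factor leads from $(C_i\cdots C_r,0)$ to $(C_{i+1}\cdots C_r,0)$, removing $C_i$ at its last letter. So this run first reaches $z$ at the last letter of $u$. Since $w$ sends the same starting state to $z$, it is not a proper prefix of $u$. Therefore $|w|\ge|u|\ge r(n+1)$.

**Conclusion.** We have $\rho(2n+1)<r(n+1)$. A $\rho$-approximation of $\operatorname{rt}(A)$ is therefore less than $r(n+1)$ exactly when $\psi$ is satisfiable. Computing it in polynomial time would put SAT in P. ∎

## 3. The factor $N^{1-\varepsilon}$ without PCPs

We now prove Theorem 2, using two classical facts.

- Subset Sum is NP-complete [7]. An instance consists of positive integers $a_1,\dots,a_n,b$ written in binary. It is *solvable* if
  $$D(v)=\sum_{j=1}^n a_j\,v[j]-b$$
  is zero for some $v\in\{0,1\}^n$, where $v[j]$ is the $j$-th letter of $v$.
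- The $M$-th prime is $O(M^2)$. This is a weak form of Chebyshev's estimate.

We replace clauses by tests modulo primes. Such fingerprints are standard (see [8]), and Condon [3] used one-way verifiers with little memory to prove inapproximability. Counting the tests passed in each round follows [5]. Tests are also chained, for partial automata, in [10].

**The tests.** Fix an integer $k\ge5/\varepsilon$. Implied constants below may depend on $k$. Given an instance, let $\ell\ge\max(n,2)$ be the least integer with $2^\ell>b+\sum_j a_j$. Then $|D(v)|<2^\ell$, so a nonzero $D(v)$ has at most $\ell-1$ distinct prime divisors.

Put $M=\ell^k$ and $R=M^k$. Let $t_1,\dots,t_R$ be all the $k$-tuples with entries among the first $M$ primes. A word $u=v_1\cdots v_k$, with each $v_i\in\{0,1\}^n$, *passes* the tuple $(p_1,\dots,p_k)$ if $p_i$ divides $D(v_i)$ for every $i$. We have:

- **(a)** If $D(v)=0$, then $v^k$ passes every tuple.
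- **(b)** If the instance is unsolvable, then each $u\in\{0,1\}^{kn}$ passes at most $(\ell-1)^k\le M-1$ tuples.

**The automaton $B$.** There are waiting states $q_1,\dots,q_R$ and a sink $z=q_{R+1}$. For each tuple $t_s=(p_1,\dots,p_k)$ there are also states

$$
(s,i,j,y,f),\qquad 1\le i\le k,\quad 1\le j\le n,\quad 0\le y<p_i,\quad f\in\{0,1\}.
$$

Such a state is about to read $v_i[j]$. The entry $y$ is the current partial sum modulo $p_i$, and $f=1$ records that an earlier block failed its check.

Set $q_s\cdot0=q_s$ and $q_s\cdot1=(s,1,1,0,0)$ for $s\le R$. On reading a letter $c$ in the state $(s,i,j,y,f)$, let $y'=(y+ca_j)\bmod p_i$ and proceed as follows.

- If $j<n$, go to $(s,i,j+1,y',f)$.
- If $j=n$, put $f'=f$ when $y'\equiv b\pmod{p_i}$, and $f'=1$ otherwise.
  - If $i<k$, go to $(s,i+1,1,0,f')$.
  - If $i=k$, go to $z$ when $f'=0$, and to $q_{s+1}$ when $f'=1$.

Call a word $0^e1u$ with $e\ge0$ and $|u|=kn$ a *round*. By construction, for $s\le R$,

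$$
q_s\cdot0^e1u=
\begin{cases}
z&\text{if $u$ passes $t_s$},\\
q_{s+1}&\text{otherwise},
\end{cases}
\tag{1}
$$

and no proper prefix of a round sends $q_s$ to $z$.

Assign to $q_s$ the triple $(s,0,0)$. Every transition that is not a loop increases $(s,i,j)$ lexicographically, so $B$ is weakly acyclic. The letter 1 fixes only $z$, so a power of 1 is a reset word. The number of states is

$$
N=O(R\cdot n\cdot M^2)=O(M^{k+3}),
$$

and $B$ can be built in polynomial time because $k$ is fixed.

**Solvable instances.** Suppose $D(v)=0$. The word $0^{kn}$ sends every state into $\{q_1,\dots,q_R,z\}$. By (a) and (1), $0^{kn}1v^k$ is a reset word. Hence

$$
\operatorname{rt}(B)<2(kn+1).
$$

**Unsolvable instances.** Split a reset word into rounds, followed by a possibly empty proper prefix of a round. Place a token on each of $q_1,\dots,q_R$ and move the tokens as the word is read.

By (1), after each round the tokens outside $z$ occupy distinct waiting states. A round therefore sends at most $M$ new tokens to $z$: at most $M-1$ whose tuples are passed, by (b), and at most one more from $q_R$. The final incomplete round sends none. All $R$ tokens must reach $z$, so there are at least $R/M=M^{k-1}$ rounds. Hence

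$$
\operatorname{rt}(B)\ge M^{k-1}(kn+1).
$$

**Conclusion.** Since $k\varepsilon\ge5$, we have $(k+3)(1-\varepsilon)\le k-2$, so $N^{1-\varepsilon}=O(M^{k-2})$. Thus $N^{1-\varepsilon}\le M^{k-1}/2$ once $\ell$ exceeds a constant. For such instances, an $N^{1-\varepsilon}$-approximation of $\operatorname{rt}(B)$ is less than $M^{k-1}(kn+1)$ exactly when the instance is solvable. The finitely many remaining instances can be solved directly. A polynomial-time approximation algorithm would therefore put Subset Sum in P. ∎

The exponent in Theorem 2 is optimal. A synchronizing weakly acyclic automaton with $N\ge2$ states satisfies $1\le\operatorname{rt}\le N-1$ [9, Proposition 1], so outputting $N-1$ achieves the factor $N-1$.
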